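\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath, amsthm}
\usepackage{amssymb}
\usepackage{indentfirst}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage[english]{babel}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{A solution of the right acute angles problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest subset of $\R^d$ in which all angles are acute is known to have between $2^{d-1}$ and $2^d$ points. Kupavskii and Zakharov asked whether the base of the exponential stays close to $2$ if the angles have to be smaller than $\pi/2-\delta$, where $\delta>0$ is small but independent of $d$. They showed that it can be brought arbitrarily close to $\sqrt2$.

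We answer their question in the affirmative: for each $\varepsilon>0$ there is $\delta>0$ such that, for all $d\ge 4/\varepsilon$, some $2^{(1-\varepsilon)d}$ or more points of $\R^d$ form only angles smaller than $\pi/2-\delta$.

We also improve their upper bound on the base from $2-\delta^2$ to $2-(\sqrt3-1-o(1))\delta$.
\end{abstract}

\section{Introduction}

We say that $X\subset\R^d$ is {\it acute} if every angle formed by three distinct points of $X$ is smaller than $\frac\pi2$, and we write $f(d)$ for the largest cardinality of such a set. Danzer and Gr\"unbaum \cite{DG} proved in 1962 that $f(d)\le 2^d$, and that this bound holds even if right angles are permitted. They expected $f(d)$ to be linear in $d$, but Erd\H os and F\"uredi \cite{EF} found acute sets of size about $(2/\sqrt3)^d$ by picking vertices of the cube at random. Their argument was refined by Ackerman and Ben-Zwi \cite{AB} and by Harangi \cite{H}, among others.

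In 2017, Zakharov \cite{Z} gave a recursive construction with about $1.618^d$ points. Soon afterwards Gerencs\'er and Harangi \cite{GH} showed that $f(d)\ge 2^{d-1}+1$, and they have recently obtained the upper bound $f(d)\le 2^d\big(1-\frac{c}{d\log(d+1)}\big)$ with an absolute constant $c>0$ \cite{GH2}. The sets in \cite{GH} come from tiny perturbations of a cube, and their largest angle tends to $\frac\pi2$ very quickly as $d$ grows. This led Kupavskii and Zakharov \cite{KZ} to ask what happens when the angles are kept away from $\frac\pi2$ uniformly in $d$.

\begin{defi}
Let $f(d,\alpha)$ be the maximum cardinality of a subset of $\R^d$ in which all angles are smaller than $\alpha$, and let
\begin{equation}
F(\alpha):=\limsup_{d\to\infty}f(d,\alpha)^{1/d}.
\end{equation}
\end{defi}

The function $F$ is non-decreasing, and $F(\frac\pi2)=2$ by the results above. At the other end of the range, Marinov \cite{M} sharpened the estimates of \cite{EF} to $F(\frac\pi3+\delta)=1+\Theta(\delta)$. The main question of \cite{KZ} concerns the continuity of $F$ at the right angle.

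\begin{question}[Kupavskii--Zakharov]\label{q1}
Does $F(\alpha)$ tend to $2$ as $\alpha\to\pi/2^-$?
\end{question}

It was proved in \cite{KZ} that the limit is at least $\sqrt2$, and we know of no later improvement. The proof takes a random subset $X$ of a power $X_0^n\subset\R^d$ of a fixed Gerencs\'er--Harangi set $X_0$. No choice of $X$ can do better than $\sqrt2$ here. Indeed, let $n$ be even. If a point $x\in X$ shares its first $n/2$ components with another point of $X$, and its last $n/2$ components with a third one, then there is a right angle at $x$. Hence an acute $X$ satisfies $|X|\le 2|X_0|^{n/2}\le 2\cdot 2^{d/2}$. (This is the standard bound for frameproof codes, see \cite{SSW}.)

Our main result settles Question \ref{q1}.

\begin{theorem}\label{t1}
Let $0<\varepsilon\le 1$, and put $k=\big\lceil\frac{24}{\varepsilon}\ln\frac{48}{\varepsilon}\big\rceil$ and $\delta=(12k)^{-2^{k+2}}$. Then
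\begin{equation}
f\Big(d,\frac\pi2-\delta\Big)\ge 2^{(1-\varepsilon)d}\qquad\text{for every } d\ge 4/\varepsilon.
\end{equation}
Consequently,
\begin{equation}
\lim_{\alpha\to\pi/2^-}F(\alpha)=2.
\end{equation}
\end{theorem}

The building block of the proof is the perturbation of Gerencs\'er and Harangi \cite{GH}: each vertex of a cube is pulled towards the center and lifted into one additional dimension, and different vertices are moved on very different scales. We apply it simultaneously to many {\it overlapping} sets of at most $k$ coordinates, spending one additional dimension on each set. The key point is that, to first order, the effects of these perturbations on a scalar product add up. Consider a right angle of the cube with apex $x$ and endpoints $y,z$. A set of coordinates contributes a positive amount if it distinguishes $x$ from both $y$ and $z$, and it contributes zero otherwise. Since the sets overlap, we can keep $2^{(1-\varepsilon)d}$ vertices so that any two of them are distinguished by more than two thirds of the sets. Then a third of the sets contribute to every angle, and the total gain is linear in $d$. The use of overlapping sets of coordinates to amplify the distance of a code is a familiar idea, see Alon, Bruck, Naor, Naor and Roth \cite{ABNNR}.

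Kupavskii and Zakharov also showed that $F(\frac\pi2-\delta)\le 2-\delta^2$ for small $\delta>0$, so $\delta$ has to depend on $\varepsilon$ in Theorem \ref{t1}. Our second result replaces the quadratic loss by a linear one.

\begin{theorem}\label{t2}
For every $\alpha\in(\frac\pi3,\frac\pi2)$,
\begin{equation}
F(\alpha)\le 1+\frac{1}{1+(\sqrt3-1)\cos\alpha}.
\end{equation}
\end{theorem}

As in \cite{KZ}, the proof builds on the volume argument of Danzer and Gr\"unbaum, in which translates of the convex hull are packed into a copy of twice the size. We pass to a subset that is spread out near a sphere and use only the central part of its convex hull. This part is far from most points of the subset, so it can be enlarged by a ball of radius proportional to $\cos\alpha$ without destroying the packing.

The two theorems show that a sequence of angles $\alpha_d\le\frac\pi2$ satisfies $f(d,\alpha_d)=(2-o(1))^d$ if and only if $\alpha_d\to\frac\pi2$. Quantitatively, as $\delta\to0^+$ they give
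\begin{equation}\label{rate}
\big(\sqrt3-1-o(1)\big)\,\delta\ \le\ 2-F\Big(\frac\pi2-\delta\Big)\ \le\ 35\,\frac{\ln\ln\ln(1/\delta)}{\ln\ln(1/\delta)}.
\end{equation}
(For the second inequality, put $L=\ln\ln(1/\delta)$ and apply Theorem \ref{t1} with $\varepsilon=25\ln L/L$. For large $L$ we have $k\le L$ and $(12k)^{-2^{k+2}}\ge\exp(-e^k)\ge\delta$, while $2^{1-\varepsilon}\ge 2-2\varepsilon\ln2$.) The two sides of \eqref{rate} are far apart, and we leave the true speed of convergence open.

\section{The proofs}

The proof of Theorem \ref{t1} uses two lemmas. The first is a quantitative, first-order form of the perturbation from \cite{GH}. In it, $a$ is the height to which the apex of an angle is lifted, and $b,c$ are the heights of the endpoints.

\begin{lemma}\label{l1}
Let $k$ be a positive integer and $q=12k$. Suppose that $a,b,c\in\{1,q,q^2,\ldots\}$, $b\ne a$, $c\ne a$, and $1\le s,t\le k$. Then
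\[
G:=6k(b-a)(c-a)+2s(c^2-a^2)+2t(b^2-a^2)\ge 1.
\]
\end{lemma}

\begin{proof}
If $a>\max(b,c)$, then $b,c\le a/12$, and so
\[
G\ge 6k\Big(\frac{11}{12}\Big)^2a^2-4ka^2\ge ka^2\ge1.
\]
Otherwise, exchanging $(b,t)$ with $(c,s)$ if necessary, we may assume that $b>a$, and thus $a\le b/q$. We have $(b-a)(c-a)\ge-ab$, $s(c^2-a^2)\ge-ka^2$ and $t(b^2-a^2)\ge b^2-a^2$. Therefore
\[
G\ge 2b^2-6kab-(2k+2)a^2\ge\Big(2-\frac12-\frac1{36}\Big)b^2\ge1. \qedhere
\]
\end{proof}

The second lemma supplies the sets of coordinates and the vertices that we keep. It combines the usual random construction of a disperser (see, e.g., \cite{RT}) with the greedy argument of Gilbert and Varshamov. We write $[n]=\{1,\ldots,n\}$.

\begin{lemma}\label{l2}
Let $m\le n$ and $k\ge\frac{3n}{m}\ln\frac{6n}{m}$ be positive integers. Then there are sets $E_1,\ldots,E_m\subset[n]$ and a set $C\subset\{-1,1\}^n$ with $|C|\ge 2^{n-3m}$ such that
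\begin{enumerate}
\item each $E_j$ has at most $k$ elements, and each $i\in[n]$ belongs to $E_j$ for at most $k$ indices $j$;
\item any two distinct $x,y\in C$ agree on $E_j$ for fewer than $m/3$ indices $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j\in[m]$, draw $k$ uniformly random elements of $[n]$, all draws being independent, and let $E_j'$ be the set of elements drawn. Fix $J\subset[m]$ with $|J|\ge m/3$ and $I\subset[n]$ with $|I|=m$. The probability that $I$ is disjoint from $\bigcup_{j\in J}E_j'$ is at most
\[
\Big(1-\frac mn\Big)^{km/3}\le e^{-km^2/(3n)}\le\Big(\frac{6n}{m}\Big)^{-m}.
\]
There are at most $2^m\binom nm\le(2en/m)^m$ pairs $(J,I)$, and $2e<6$. So we can fix the sets $E'_j$ in such a way that $\bigcup_{j\in J}E'_j$ misses fewer than $m$ elements of $[n]$ whenever $|J|\ge m/3$.

Since $\sum_j|E_j'|\le km$, fewer than $m$ elements belong to $E'_j$ for more than $k$ indices $j$. Delete these elements from all the sets, and call the resulting (possibly empty) sets $E_1,\ldots,E_m$. They have the first property, and $\bigcup_{j\in J}E_j$ misses fewer than $2m$ elements whenever $|J|\ge m/3$.

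Call $x,y\in\{-1,1\}^n$ {\it close} if the set $J$ of indices $j$ for which they agree on $E_j$ has size at least $m/3$. Given $x$, there are at most $2^m$ possibilities for $J$, and for each of them at most $2^{2m}$ possibilities for $y$. Thus at most $2^{3m}$ vectors are close to $x$, including $x$ itself. Let $C$ be a maximal set in which no two distinct vectors are close. Every vector is close to a member of $C$, and hence $|C|\ge2^{n-3m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $m=\lfloor\varepsilon d/4\rfloor$ and $n=d-m$. As $\varepsilon d/4\ge1$, we have $m\ge\varepsilon d/8$, and so $1\le n/m\le8/\varepsilon$. It follows that $k\ge\frac{3n}{m}\ln\frac{6n}{m}$. In particular, since $3\ln6>5$,
\begin{equation}\label{km}
5n\le km.
\end{equation}
Take $E_1,\ldots,E_m$ and $C$ from Lemma \ref{l2}. Then $|C|\ge2^{d-4m}\ge2^{(1-\varepsilon)d}$.

We now move the points of $C$. Put
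\[
q=12k,\qquad H=q^{2^k-1},\qquad \tau=\frac1{6k^3H^4},\qquad \mu=\tau kH^2\le\frac16 .
\]
These numbers do not depend on $d$. Since $|E_j|\le k$, for each $j\in[m]$ there is a function
\[
h_j\colon\{-1,1\}^n\to\{1,q,q^2,\ldots,q^{2^k-1}\}
\]
such that $h_j(x)=h_j(y)$ if and only if $x$ and $y$ agree on $E_j$. For $i\in[n]$, let
\[
w_i(x)=\tau\sum_{j:\ i\in E_j}h_j(x)^2 .
\]
The sum has at most $k$ terms, so $0\le w_i(x)\le\mu$. Define $\Phi\colon C\to\R^{n+m}=\R^d$ by
\begin{equation}
\Phi(x)=\Big(\big(1-w_1(x)\big)x_1,\ \ldots,\ \big(1-w_n(x)\big)x_n,\ \sqrt{6k\tau}\,h_1(x),\ \ldots,\ \sqrt{6k\tau}\,h_m(x)\Big).
\end{equation}
The signs of the first $n$ coordinates of $\Phi(x)$ determine $x$, so $|\Phi(C)|=|C|$. We claim that all angles in $\Phi(C)$ are smaller than $\frac\pi2-\delta$. By \eqref{km}, any $x,y\in C$ satisfy
\begin{equation}\label{diam}
\|\Phi(y)-\Phi(x)\|^2\le4n+6k\tau H^2m\le4n+m\le km,
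\end{equation}
so it remains to bound the scalar products from below.

Fix distinct $x,y,z\in C$, and let $S=\{i: y_i\ne x_i\}$ and $T=\{i: z_i\ne x_i\}$. For $i\in[n]$, let $P_i$ be the contribution of the $i$-th coordinate to $\langle\Phi(y)-\Phi(x),\Phi(z)-\Phi(x)\rangle$. Let us check that
\begin{equation}\label{coord}
P_i\ge2\big(w_i(z)-w_i(x)\big)\mathbf 1_{i\in S}+2\big(w_i(y)-w_i(x)\big)\mathbf 1_{i\in T}-2\mu^2 .
\end{equation}
If $i\notin S\cup T$, then $P_i=(w_i(y)-w_i(x))(w_i(z)-w_i(x))\ge-\mu^2$. If $i\in S\setminus T$, then
\[
P_i=\big(2-w_i(x)-w_i(y)\big)\big(w_i(z)-w_i(x)\big)\ge2\big(w_i(z)-w_i(x)\big)-2\mu^2,
\]
and the case $i\in T\setminus S$ is symmetric. Finally, if $i\in S\cap T$, then
\[
P_i=\big(2-w_i(x)-w_i(y)\big)\big(2-w_i(x)-w_i(z)\big)\ge1,
\]
while the right-hand side of \eqref{coord} is at most $4\mu<1$. This proves \eqref{coord}.

Write $a_j=h_j(x)$, $b_j=h_j(y)$, $c_j=h_j(z)$, $s_j=|S\cap E_j|$ and $t_j=|T\cap E_j|$. Changing the order of summation gives
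\[
\sum_{i\in S}\big(w_i(z)-w_i(x)\big)=\tau\sum_{j=1}^m s_j(c_j^2-a_j^2),\qquad
\sum_{i\in T}\big(w_i(y)-w_i(x)\big)=\tau\sum_{j=1}^m t_j(b_j^2-a_j^2).
\]
Sum \eqref{coord} over $i\in[n]$ and add the contribution of the last $m$ coordinates. We obtain
\begin{equation}\label{sum}
\langle\Phi(y)-\Phi(x),\Phi(z)-\Phi(x)\rangle\ge\tau\sum_{j=1}^mG_j-2n\mu^2,
\end{equation}
where
\[
G_j=6k(b_j-a_j)(c_j-a_j)+2s_j(c_j^2-a_j^2)+2t_j(b_j^2-a_j^2).
\]
If $s_j=0$, then $b_j=a_j$, and all three terms of $G_j$ vanish. Likewise, $G_j=0$ if $t_j=0$. If $s_j,t_j\ge1$, then $b_j\ne a_j$ and $c_j\ne a_j$, so $G_j\ge1$ by Lemma \ref{l1}. By the second property in Lemma \ref{l2}, each of the equalities $s_j=0$ and $t_j=0$ holds for fewer than $m/3$ indices $j$. Hence $\sum_jG_j\ge m/3$. On the other hand, \eqref{km} gives
\[
2n\mu^2\le km\cdot\tau^2k^2H^4=\frac{\tau m}{6}.
\]
So the scalar product in \eqref{sum} is at least $\tau m/6$. In view of \eqref{diam}, the angle $\varphi$ between $\Phi(y)-\Phi(x)$ and $\Phi(z)-\Phi(x)$ satisfies
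\[
\cos\varphi\ge\frac{\tau}{6k}=\frac1{36k^4H^4}>\frac1{(qH)^4}=\delta>\sin\delta ,
\]
that is, $\varphi<\frac\pi2-\delta$, as claimed.

It follows that $2^{1-\varepsilon}\le F(\alpha)\le2$ for all $\alpha\in[\frac\pi2-\delta,\frac\pi2]$, where the upper bound comes from $f(d)\le2^d$. Since $\varepsilon$ is arbitrary, the limit equals $2$.
\end{proof}

We turn to the upper bound. Below, $B$ is the closed unit ball of $\R^d$ centered at the origin. The next lemma finds a subset that is spread out near a sphere, at the cost of a factor independent of $d$.

\begin{lemma}\label{l3}
Let $\alpha\in(\frac\pi3,\frac\pi2)$, $\eta\in(0,\frac13)$ and $\theta=\sqrt{1-\eta^2}$. There is a constant $K=K(\alpha,\eta)$ with the following property. If $X\subset\R^d$ has only angles smaller than $\alpha$ and $|X|>K$, then, after a translation and a dilation of $X$, there is a set $Y\subset X\cap B$ with $|Y|\ge|X|/K$ such that
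\begin{enumerate}
\item at most $|Y|/3$ points $y\in Y$ satisfy $\|y\|\le\theta$;
\item for every unit vector $u$, at most $|Y|/3$ points $y\in Y$ satisfy $\langle y,u\rangle\ge\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive integer $M$ with $\theta^M\le\frac13$, and put $D=(\sin2\alpha)^{-2}$ and $K=(3D)^M$. The set $X$ is acute and hence finite. Scale it so that its smallest distance is $1$. All angles of a triangle in $X$ lie between $\pi-2\alpha$ and $\frac\pi2$, so by the law of sines the ratio of any two of its sides is at most $1/\sin2\alpha$. Any two segments with endpoints in $X$ can be compared through at most two triangles. Thus the diameter of $X$ is at most $D$.

Among all closed balls $A$ of radius $R\ge\frac13$, choose one that maximizes $|X\cap A|/R^M$, and put $Y=X\cap A$. The maximum exists because each of the finitely many non-empty subsets of $X$ has a smallest enclosing ball. Comparison with a ball of radius $D$ that contains $X$ gives
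\[
|Y|\ge(R/D)^M|X|\ge|X|/K>1.
\]
In particular, $R\ge\frac12$, and so $\theta R\ge\frac13$. By maximality, every ball of radius $\theta R$ contains at most $\theta^M|Y|\le|Y|/3$ points of $X$.

Now translate and dilate so that $A=B$. The first property is immediate. For the second, note that $\|y\|\le1$ and $\langle y,u\rangle\ge\eta$ imply $\|y-\eta u\|^2\le1-\eta^2=\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $r\in(\frac1{\sqrt3},1)$, and take $\eta\in(0,\frac13)$ so small that
\begin{equation}\label{eta}
1+2\eta r+r^2\le4r^2\qquad\text{and}\qquad\theta:=\sqrt{1-\eta^2}>r.
\end{equation}
Let $X\subset\R^d$ have only angles smaller than $\alpha$, suppose that $|X|>K=K(\alpha,\eta)$, and take $Y$ from Lemma \ref{l3}. Put
\[
Y'=\{y\in Y:\|y\|>\theta\},\qquad Q=\conv(Y)\cap rB,\qquad\rho=(\theta-r)\cos\alpha,\qquad W=Q+\rho B.
\]
The set $Q$ is non-empty. Otherwise some unit vector $u$ would satisfy $\langle y,u\rangle\ge r>\eta$ for all $y\in Y$, contrary to Lemma \ref{l3}. Hence $\Vol(W)>0$.

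We first show that the translates $y+W$, $y\in Y'$, have disjoint interiors. Take distinct $y,z\in Y'$ and let $u=(z-y)/\|z-y\|$. The cone $\{p:\langle p-y,u\rangle\ge\|p-y\|\cos\alpha\}$ is convex and contains $Y$, so it contains $Q$. Every $p\in Q$ has $\|p-y\|\ge\theta-r$, and therefore $\langle p-y,u\rangle\ge\rho$. By symmetry, $\langle z-p,u\rangle\ge\rho$ as well. Consequently,
\[
\langle y,u\rangle\le\langle v,u\rangle\le\langle z,u\rangle\qquad\text{for all } v\in W,
\]
and the hyperplane $\{p:\langle p,u\rangle=\langle y+z,u\rangle\}$ separates $y+W$ from $z+W$.

Next, take any $v\in W$ and choose $p\in Q$ with $v\in p+\rho B$. By Lemma \ref{l3}, at least $|Y|/3$ points $y\in Y'$ satisfy $\langle y,p\rangle\le\eta\|p\|$. For each of them, \eqref{eta} gives $\|y+p\|\le2r$. Thus $\frac{y+p}2\in Q$ and $y+v\in2Q+\rho B$. Integrating over $v\in W$ and then using the disjointness, we get
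\begin{equation}\label{pack}
\frac{|Y|}3\Vol(W)\le\sum_{y\in Y'}\Vol\big((y+W)\cap(2Q+\rho B)\big)\le\Vol(2Q+\rho B).
\end{equation}
Let $\lambda=\frac{2r+\rho}{r+\rho}\in(1,2)$, so that $(2-\lambda)r+\rho=\lambda\rho$. Since $Q\subset rB$, we have
\[
2Q+\rho B\subset\lambda Q+\big((2-\lambda)r+\rho\big)B=\lambda W .
\]
Now \eqref{pack} yields $|Y|\le3\lambda^d$. Hence $f(d,\alpha)\le3K\lambda^d$ for all $d$, and
\[
F(\alpha)\le\lambda=1+\frac1{1+(\theta/r-1)\cos\alpha}.
\]
To finish the proof, let $\eta\to0$ and then $r\to1/\sqrt3$.
\end{proof}

\end{document}
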